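\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\N{\mathcal N}
\def\H{\mathcal H}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\cP{\mathcal P}
\def\cW{\mathcal W}
\def\cL{\mathcal L}
\def\e{\varepsilon}
\def\one{\mathbf 1}
\def\la{\langle}
\def\ra{\rangle}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Bose condensates at infinite scattering length]
{Depletion and contact of a Bose condensate at infinite scattering length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Bosons in three dimensions whose pair potential $\e^{-2}V(x/\e)$ has a zero-energy resonance, and which start as a condensate of density $\rho$. Two-body models predict that Tan's contact initially equals $128\pi\rho^2t$ and that the momentum distribution has a universal profile. We prove both predictions for the exact many-body evolution, and show that the depleted fraction is $\frac{64\sqrt\pi}{3}\rho t^{3/2}$ to leading order. Collapse is prevented by a three-body barrier of radius $b$. The estimates are uniform in the volume and as $\e\to0$, and for fixed $\rho b^3$ they hold up to a fixed multiple of the time $\rho^{-2/3}$. On a shorter time interval, the formulas for the depletion and the momentum distribution also hold for superstable pair potentials with no three-body force. In the Gross-Pitaevskii scaling such a potential produces at least $cN^{1/5}$ excited particles.
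\end{abstract}

\maketitle

\section{Introduction}

We study the many-body Schr\"odinger equation
\begin{align}
&i\partial_t\psi=\Big(-\sum_j\Delta_{x_j}+\sum_{i<j}V_\e(x_i-x_j)+\sum_{i<j<k}W(x_i,x_j,x_k)\Big)\psi,\label{schr}\\
&\psi(0,\cdot)\sim\mbox{constant},\notag
\end{align}
for Bosons of density $\rho$ on a three dimensional torus of arbitrarily large volume. Here $V_\e(x)=\e^{-2}V(x/\e)$, and $V$ has a zero-energy resonance, so the scattering length is infinite. For $\e\ll\rho^{-1/3}$ this system is called the unitary Bose gas. With pair forces alone, the energy of three such particles is not bounded below as $\e\to0$, and the zero-range theory requires an additional length, the three-body parameter \cite{Th}, \cite{MF}, \cite{Ef}. We supply it by a repulsive potential $W$ of range $b$.

Our aim is to determine how fast the condensate is depleted, which momenta the ejected particles have, and which correlations they form. No interaction constant is small in this problem. The natural time scale is $\rho^{-2/3}$.

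The evolution \eqref{schr} models the experiments \cite{Ma}, \cite{Ei}, in which the scattering length of a condensate is suddenly sent to infinity. Sykes et al.\ \cite{Sy} studied it with a variational pair ansatz and a two-body model. They found the early profile of the momentum distribution up to a prefactor. They also predicted linear growth of Tan's contact \cite{Ta}, the coefficient $\mathcal C$ in the singularity $\mathcal C/(16\pi^2|x-y|^2)$ of the pair density. Corson and Bohn \cite[(20)]{CB} calibrated the two-body model and obtained, in our units,
\begin{equation}\label{CB}
\mathcal C(t)\approx128\pi\rho^2t .
\end{equation}
Three-body effects were computed in \cite{CCD}. These works do not estimate the difference between the model and the many-body evolution.

The rigorous theory has been developed for finite scattering length. For repulsive $V$, the Gross-Pitaevskii equation was derived by Erd\H os, Schlein and Yau \cite{ESY} and by Pickl \cite{Pi}. Quantitative bounds were proved in \cite{BOS}. Brennecke and Schlein \cite{BS} showed that, for suitably prepared data, the number of excited particles stays bounded as the number of particles grows. See also \cite{BK}, the norm approximation in \cite{COS}, and the recent work of Triay and Visconti \cite{TV1} on repulsive three-body forces. Closest to our question is the paper of Erd\H os, Michelangeli and Schlein \cite{EMS}, who proved that for repulsive $V$ a product state develops the two-body correlation structure in a very short time.

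Zero-range Hamiltonians with a three-body repulsion, as proposed in \cite{MF}, were constructed in \cite{BCFT} and, for any number of Bosons, in \cite{FT}. Stabilization of attractive Bose gases by three-body forces is also the subject of \cite{TV2}. We do not know of an earlier rigorous result on the evolution of a resonant condensate which is uniform in the number of particles.

In this paper we prove \eqref{CB} and the corresponding formula for the momentum distribution. Several of our tools come from earlier work. The equation for the pair amplitude is obtained by commuting monomials with the Hamiltonian, as in Grillakis and Machedon \cite[Section 4]{GM}. There the higher correlations are those of a quasi-free state, while here they have to be estimated. The quantity we differentiate is a renormalized number of excitations of the kind used by Brennecke and Kroschinsky \cite{BK}, with a time dependent two-body solution in place of the static one. Our energy estimate uses Dyson's restriction to nearest neighbors \cite{Dy} and cell counting as in Ruelle's theory of superstability \cite{Ru}. Pair counts are controlled by three-body repulsion in \cite{TV1} as well. We prove all the estimates we use.

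\section{Background and statement of the main results}

Let $\mathbb T=(\R/L\mathbb Z)^3$ and $N=\rho L^3$. We work in the symmetric Fock space over $L^2(\mathbb T)$, with vacuum $\Omega$, number operator $\N$ and fields satisfying $[a_x,a_y^*]=\delta(x-y)$. Inner products are conjugate linear in the first slot. The operator in \eqref{schr} is the restriction to a fixed number of particles of
\begin{equation*}
\H=\int\nabla a_x^*\cdot\nabla a_x+\frac12\int V_\e(x-y)a_x^*a_y^*a_ya_x+\frac16\int W(x,y,z)a_x^*a_y^*a_z^*a_za_ya_x .
\end{equation*}

The potential $V$ is real, bounded, radial and supported in $|x|\le1$. It is \emph{resonant}: there is a real radial $f\in H^2_{loc}(\R^3)$ with
\begin{equation}\label{res}
-2\Delta f+Vf=0,\qquad f(x)=1/|x|\ \mbox{ for }|x|\ge1 .
\end{equation}
Put $f_\e(x)=\e^{-1}f(x/\e)$. We assume one of the following.

\smallskip
\noindent{\bf (A)} (Three-body barrier.) We have $f>0$ and $b\ge6\e$. The function $W$ is symmetric and translation invariant, and
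\begin{equation}\label{W}
\gamma\frac{\one(D\le b)}{\e^2+D^2}\le W(x,y,z)\le\gamma'\frac{\one(D\le b)}{\e^2+D^2},\qquad D=\operatorname{diam}\{x,y,z\},
\end{equation}
where $\gamma\ge\gamma_0(V)$, a constant fixed in Section \ref{corr}.

\smallskip
\noindent{\bf (B)} (Pair forces only.) We have $W=0$, and $V$ is superstable: there are $c_0,C_0>0$ such that for all $n$ and all $x_1,\dots,x_n\in\R^3$
\begin{equation}\label{super}
\sum_{i<j}V(x_i-x_j)\ge c_0\,\#\{i<j:|x_i-x_j|\le2\}-C_0n .
\end{equation}
In this case we set $b=6\e$.

\smallskip
Throughout, $\rho b^3\le1$ and $N\ge10^3$. All constants, including those implicit in $\lesssim$, depend only on $V,\gamma,\gamma'$. In particular they do not depend on $L,\rho,\e,b$ or $t$.

The main example of initial data is the coherent state
\[
\Psi_{coh}=\exp\Big(\sqrt\rho\int(a_x^*-a_x)\,dx\Big)\Omega .
\]
More generally, let $\Psi_0$ be a translation invariant unit vector with $\la\Psi_0,\N\Psi_0\ra=N$, such that $\N^j\Psi_0$ lies in the domain of $\H$ for every $j\ge0$. The solution $\Psi=\Psi(t)=e^{-it\H}\Psi_0$ has the same properties. Define
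\[
u_x=\rho^{-1/2}a_x,\qquad v_x=u_x-1,\qquad \hat a_k=L^{-3/2}\int e^{-ik\cdot x}a_x\,dx\quad\big(k\in\tfrac{2\pi}L\mathbb Z^3\big),
\]
and
\[
n_k(t)=\|\hat a_k\Psi\|^2,\qquad g_2(t,z)=\|u_0u_z\Psi\|^2,\qquad d(t)=\|v_0\Psi\|^2 .
\]
Thus $n_k$ is the momentum distribution and $\rho^2g_2$ is the pair density. We measure the distance of $\Psi_0$ from the coherent state by
\[
\iota=d(0)+\frac{b^2}N\big(\la\Psi_0,\H\Psi_0\ra-\la\Psi_{coh},\H\Psi_{coh}\ra\big)_+ ,
\]
which vanishes for $\Psi_0=\Psi_{coh}$. Our small parameter is
\begin{equation}\label{theta}
\theta(t)=\rho b^2t^{1/2}+\frac{\rho t^{5/2}}{b^2}+\frac{\e}{t^{1/2}}+\frac{\iota}{\rho t^{3/2}} .
\end{equation}

\begin{theorem}\label{main1}
Assume (A) or (B). There are $\theta_0>0$ and $C$ such that, whenever $\theta=\theta(t)\le\theta_0$,
\begin{align}
&\Big|\frac1N\sum_{k\ne0}n_k(t)-\frac{64\sqrt\pi}3\rho t^{3/2}\Big|\le C\theta^{1/4}\rho t^{3/2},\label{depl}\\
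&\frac1N\sum_{k\ne0}\bigg|\,n_k(t)-512\pi\rho^2t^3\Big|\int_0^1\sqrt s\,e^{2it|k|^2s}ds\Big|^2\bigg|\le C\theta^{1/4}\rho t^{3/2}.\label{mom}
\end{align}
\end{theorem}

\begin{theorem}\label{main2}
Assume (A), $t\le b^2$ and $\theta=\theta(t)\le\theta_0$. Then for every $r$ with $\e\le r\le\theta^{1/4}\sqrt t$,
\begin{equation}\label{contact}
\int_{|z|\le r}\Big|g_2(t,z)-\frac{8t}\pi f_\e(z)^2\Big|\,dz\le C\theta^{1/8}\,t\,r .
\end{equation}
\end{theorem}

The integral of $f_\e^2$ over $|z|\le r$ is comparable to $r$, so the relative error in \eqref{contact} is $O(\theta^{1/8})$ at every scale down to $\e$. Since $f_\e(z)=1/|z|$ for $|z|\ge\e$ and $16\pi^2\cdot8/\pi=128\pi$, this is \eqref{CB}. The profile in \eqref{mom} behaves like $128\pi\rho^2t/|k|^4$ at large $k$, with the same constant.

\begin{corollary}\label{GP}
Assume (B), and take the Gross-Pitaevskii scaling $L=1$, $\e=1/N$. Suppose that $Nd(0)$ and $N^{-1}\la\Psi_0,\H\Psi_0\ra$ are bounded above as $N\to\infty$. Then
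\[
\sum_{k\ne0}n_k(t)=\frac{64\sqrt\pi}3N^2t^{3/2}(1+o(1))\qquad\mbox{for }N^{-4/3}\ll t\ll N^{-6/5}.
\]
Moreover there are $c,c'>0$ such that $\sum_{k\ne0}n_k(cN^{-6/5})\ge c'N^{1/5}$ for large $N$.
\end{corollary}

Indeed, here $\iota=O(1/N)$, so $\theta(t)\le CN^3t^{5/2}+o(1)$ for $N^{-4/3}\ll t\le N^{-6/5}$. Thus the bound of order one on the number of excitations, known for repulsive potentials \cite{BS}, fails at a resonance. It cannot be restored by choosing the initial correlations within this class.

\begin{remark}
To obtain the unitary gas, take $\Psi_0=\Psi_{coh}$ in case (A), fix $\rho$ and $b$, and let $L\to\infty$ and $\e\to0$ in any order. In the limit $\theta(t)=O(\sqrt t)$ as $t\to0$. For every limit point the depleted fraction is therefore $\frac{64\sqrt\pi}3\rho t^{3/2}(1+O(t^{1/8}))$, and the contact is $128\pi\rho^2t\,(1+O(t^{1/16}))$. The leading terms do not depend on $V$, $W$ or $b$. The estimates hold for $t\le c\rho^{-2/3}$, where $c>0$ depends on $\rho b^3$, and by then a fixed positive fraction of the particles has left the condensate.
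\end{remark}

\begin{remark}
The square well $V=-\frac{\pi^2}2\one(|x|\le1)$ used in \cite{Sy} is resonant with $f>0$. For an example of (B), let $V=2p^2$ on $|x|\le\frac12$ and $V=-2k^2$ on $\frac12<|x|\le1$, where $k\in(0,\pi)$ solves $k\tan(k/2)=p\coth(p/2)$. This potential is resonant, and \eqref{c1} below shows that it is superstable for large $p$.
\end{remark}

\begin{remark}
Our results concern the leading order at early times, and we have not optimized the exponents. The constant $c$ above tends to zero with $\rho b^3$. In case (B) we reach times of order $(\e^2/\rho)^{2/5}$. Whether \eqref{depl} holds up to times of order $\rho^{-2/3}$ for a fixed pair potential, as $\rho\to0$, remains open.
\end{remark}

\section{Guide to the proof}

Let $1+w(t,x-y)$ be the solution of the two-body problem with initial value $1$. At a resonance $w$ does not converge to a static profile. It behaves like $\xi(t)f_\e$ near the origin, with $|\xi(t)|^2=8t/\pi$, and it extends to distances of order $\sqrt t$. Hence $\|w\|_{L^2}^2\sim t^{3/2}$. We will show that the excited particles come in pairs with wave function $w$, in the sense that
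\begin{equation}\label{pairs}
v_x\Psi\approx\rho\int w(t,y-x)v_y^*\,dy\;\Psi .
\end{equation}
This is a local statement, so its error can be independent of the volume.

When the square of the error in \eqref{pairs} is differentiated in time, the most singular terms cancel because of the two-body equation (Section \ref{eqs}). A typical remaining term is
\[
\rho\int V_\e(y)\la v_y\Psi,u_0u_y\Psi\ra\,dy .
\]
By Cauchy-Schwarz it is at most $C\rho\sqrt d\,\kappa$, where
\begin{equation}\label{kappa}
\kappa^2=\frac1\e\int_{|z|\le\e}g_2(t,z)\,dz .
\end{equation}
No negative power of $\e$ is left. So we need an a priori bound for $\kappa$, which is essentially the contact.

The kinetic energy cannot give this bound, since it diverges as $\e\to0$. In Section \ref{corr} we factor $f_\e$ out of the wave function of each isolated pair, and show that energy conservation controls the gradient of the quotient. Pairs which are not isolated are paid for by the barrier. The barrier also limits the number of particles in a small ball, which we need in order to apply creation operators to vectors such as $u_y\Psi$. These bounds assume $d\lesssim\rho t^{3/2}$, and the argument is closed by continuity in Section \ref{errors}.

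Theorem \ref{main1} is the Fourier transform of \eqref{pairs}. For Theorem \ref{main2}, \eqref{pairs} determines the pair wave function at distances somewhat smaller than $\sqrt t$, and the gradient bound carries this information down to the scale $\e$.

\section{The equations for $d$ and the pair amplitude}\label{eqs}

From now on fix $T$ with $\theta:=\theta(T)\le\theta_0$, and let $0\le t\le T$. Put
\[
\delta=\rho T^{3/2},\quad\ell=\tfrac13\min(\sqrt T,b),\quad R=\theta^{-1/3}\sqrt T,\quad\tau=\frac{\sqrt T}b,\quad m=\rho\max(\sqrt T,b)^3 .
\]
The first two terms of $\theta$ add up to $\delta(\tau^{-2}+\tau^2)$. Considering $\tau\le1$ and $\tau\ge1$ separately, we find for small $\theta_0$
\begin{equation}\label{par}
\begin{gathered}
\ell\ge2\e,\qquad\delta\le\theta,\qquad\rho R^3\le1,\qquad\frac{\delta T}{\ell^2}\lesssim\theta,\qquad\frac{\delta b^2}{\ell^2}\lesssim m\le1,\\
\frac{\rho b^2T^2}{\ell^3}=27\tau m,\qquad(\tau+\tau^2)m\lesssim\theta .
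\end{gathered}
\end{equation}

We write $\la O\ra=\la\Psi,O\Psi\ra$. The ball of radius $r$ about the origin is $B_r$, and $\N_r$ is the number of particles in it. In integrals over $y,z$ we abbreviate $W(0,y,z)$ to $W$. Conservation of $\N$ gives $\|u_x\Psi\|=1$, and so $d\le4$.

Put $v(h)=\int\bar h(x)v_x\,dx$, so that $v(h)^*=\rho^{-1/2}\int h(x)a_x^*\,dx-\int h$. If $h$ is supported in $B_R$, then $|\int h|\lesssim\rho^{-1/2}\|h\|_2$. Hence for every Fock vector $F$
\begin{equation}\label{create}
\|v(h)^*F\|\lesssim\rho^{-1/2}\|h\|_2\,\|(\N_R+1)^{1/2}F\| .
\end{equation}
Define
\[
\beta=\la v_0\ra,\qquad\alpha(z)=\la v_0v_z\ra,\qquad\Lambda(z)=\la u_0u_z\ra=1+2\beta+\alpha(z).
\]

Let $w\in C^1((0,T];L^2)\cap C((0,T];H^2)$ be even and supported in $B_R$. Define its residual $e$ by
\begin{equation}\label{resid}
i\partial_tw+2\Delta w=V_\e(1+w)+e ,
\end{equation}
and put
\[
Z_x=v_x-\rho\,v\big(w(\cdot-x)\big)^*,\qquad M=d-2\rho\Re\la w,\alpha\ra+\rho\|w\|_2^2 .
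\]
Since $[v(w),v(w)^*]=\|w\|_2^2/\rho$,
\begin{equation}\label{ZM}
\|Z_0\Psi\|^2=M+\rho^2\|v(w)\Psi\|^2\le M+(\rho\|w\|_1)^2d .
\end{equation}

\begin{proposition}\label{ident}
For $0<t\le T$ we have $\frac12M'=\Im(I_1-I_2-\dots-I_7)$, where
\begin{align*}
I_1&=\rho\la e,\alpha-w\ra,\\
I_2&=2\rho\beta\int V_\e(1+\bar w),\\
I_3&=\rho\int V_\e(y)\la v_y\Psi,u_0u_y\Psi\ra\,dy,\\
I_4&=2\rho^2\int V_\e(y)\la v(w)^*u_y\Psi,u_0u_y\Psi\ra\,dy,\\
I_5&=\frac{\rho^2}2\iint W\,\la u_yu_z\Psi,u_0u_yu_z\Psi\ra\,dy\,dz,\\
I_6&=\rho^3\iint W\,\la v(w)^*u_yu_z\Psi,u_0u_yu_z\Psi\ra\,dy\,dz,\\
I_7&=\rho^2\iint W\,\bar w(z)\la u_y\Psi,u_0u_yu_z\Psi\ra\,dy\,dz .
\end{align*}
\end{proposition}

\begin{proof}
By translation invariance, $d$ and $\la w,\alpha\ra$ are expectations of polynomials of degree at most two in $a$ with $H^2$ kernels. For fixed $\e$ the potentials are bounded. The assumptions on $\Psi_0$ therefore justify the following differentiations.

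We have $[u_x,\H]=-\Delta u_x+U_x$, where
\[
U_x=\rho\int V_\e(x-y)u_y^*u_yu_x\,dy+\frac{\rho^2}2\iint W(x,y,z)u_y^*u_z^*u_zu_yu_x\,dy\,dz .
\]
Since $d=2-2\Re\la u_0\ra$ and $u_y^*=1+v_y^*$,
\begin{equation}\label{eqd}
\tfrac12d'=-\Im\la U_0\ra=-\Im\Big(\rho\int V_\e\Lambda+I_3+I_5\Big).
\end{equation}
Next, $i\partial_t\alpha+2\Delta\alpha=S$, with $S(z)=\la U_0v_z\ra+\la v_0U_z\ra$. Moving $v_0$ to the right and translating,
\[
S(z)=V_\e(z)\Lambda(z)+\la U_0(v_z+v_{-z})\ra+\rho\int W\,\la u_y^*u_yu_0u_z\ra\,dy .
\]
As $w$ is even, this gives
\begin{equation}\label{eqS}
\rho\la w,S\ra=\rho\int\bar wV_\e\Lambda+I_4+I_6+I_7 .
\end{equation}
Let $h$ be the right side of \eqref{resid}. The Laplacians cancel in the derivative of $\la w,\alpha\ra$, and
\[
\tfrac12M'=\tfrac12d'+\rho\Im\big(\la h,\alpha\ra-\la w,S\ra+\la w,h\ra\big).
\]
Insert \eqref{eqd} and \eqref{eqS}. Apart from $-\Im(I_3+\dots+I_7)$, we obtain
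\begin{align*}
&\rho\Im\big(-\la V_\e(1+w),1+2\beta+\alpha\ra+\la h,\alpha\ra+\la w,h\ra\big)\\
&\qquad=\rho\Im\int V_\e|1+w|^2+\Im(I_1-I_2).
\end{align*}
The integral is real.
\end{proof}

\section{Estimates for the two-body equation}\label{two}

We begin with the zero-range solution. With $\sqrt i=e^{i\pi/4}$, let
\[
K_t(r)=\frac{e^{ir^2/8t}}{\sqrt{8\pi it}},\qquad\xi(t)=\sqrt{\frac{8it}\pi},\qquad q(t,r)=\xi(t)+2\int_0^r(r-s)K_t(s)\,ds .
\]
For $t>0$ the function $q$ is smooth and even in $r$. Since $q''=2K_t$ solves the free equation, $i\partial_tq+2q''$ is affine and even in $r$. It therefore equals its value at $0$, which is $i\xi'(t)+4K_t(0)=0$. Thus
\begin{equation}\label{q}
i\partial_tq+2q''=0,\qquad|q'|\lesssim r/\sqrt t,\qquad|q-\xi|\lesssim r^2/\sqrt t .
\end{equation}
Put $\chi=q-r$ for $r\ge0$, and $w_0(t,z)=\chi(t,|z|)/|z|$. We use $\hat h(k)=\int e^{-ik\cdot z}h(z)\,dz$.

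\begin{lemma}\label{zero}
We have $|\chi|\lesssim\min(\sqrt t,t^{3/2}r^{-2})$ and $|\chi'|\lesssim\min(1,\sqrt t/r)$. Moreover
\begin{equation}\label{w0}
\|w_0\|_2^2=\frac{64\sqrt\pi}3t^{3/2},\qquad\hat w_0(t,k)=8\pi i\,t\,\xi(t)\int_0^1\sqrt s\,e^{-2it|k|^2(1-s)}ds .
\end{equation}
\end{lemma}

\begin{proof}
The Fresnel integral $\int_0^\infty K_t=\frac12$ gives $\chi'=-2\int_r^\infty K_t$. Using $sK_t=-4itK_t'$ and $\xi=8itK_t(0)$, we get
\[
\chi=r\chi'+8itK_t(r)=8it\,r\int_r^\infty K_t(s)s^{-2}\,ds .
\]
The pointwise bounds follow from these formulas, \eqref{q}, and one more integration by parts. Since $\chi(t,0)=\xi$ and $\chi'(t,0)=-1$,
\[
\frac d{dt}\int_0^\infty|\chi|^2dr=2\Re\int_0^\infty2i\bar\chi\chi''\,dr=4\Im\xi=8\sqrt{t/\pi}.
\]
Integrating in $t$ and multiplying by $4\pi$ gives the first identity. The second is Duhamel's formula, because $w_0(0)=0$ and $(i\partial_t+2\Delta)w_0$ is $-8\pi\xi(t)$ times the Dirac mass at the origin.
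\end{proof}

Note that $\rho^2|\hat w_0|^2$ is the profile in \eqref{mom}. Fix a smooth $\zeta$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For the rest of the paper
\begin{equation}\label{w}
w(t,z)=\zeta(|z|/R)\big(f_\e(z)q(t,|z|)-1\big).
\end{equation}
This function has the regularity required in Section \ref{eqs}, and it is continuous in $L^2$ at $t=0$, with $q(0,r)=r$.

\begin{lemma}\label{wlem}
There is $C_1\ge1$ such that, for $0\le t\le T$,
\begin{equation}\label{w1}
\rho\|w\|_2^2\le C_1\delta,\quad(\rho\|w\|_1)^2\lesssim\theta^{1/2}\delta,\quad\sup_{B_\e}|w|\lesssim\frac{\sqrt T}\e,\quad\|w(0)\|_2^2\lesssim\e^3 .
\end{equation}
The residual is $e=e_1+e_2$, where $e_2$ is supported in $B_R$ and
\begin{equation}\label{w2}
|e_1|\lesssim\frac{\one_{B_\e}}{\e\sqrt t},\qquad\|e_2\|_2\lesssim\theta^{1/2}T^{-1/4}.
\end{equation}
At $t=T$,
\begin{equation}\label{w3}
\|w-w_0\|_{L^2(\R^3)}^2+L^{-3}\sum_k|\hat w(k)-\hat w_0(k)|^2\lesssim\theta^{2/3}T^{3/2}.
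\end{equation}
\end{lemma}

\begin{proof}
On $B_\e$ we have $|f_\e|\lesssim1/\e$ and $|q|\lesssim\sqrt T$. Elsewhere $w=\zeta w_0$, with $\zeta=\zeta(|z|/R)$. Lemma \ref{zero} then gives \eqref{w1}. For the $L^1$ norm it gives $\rho\|w\|_1\lesssim\delta|\log\theta|$, and we use $\delta\le\theta$.

By \eqref{res} and \eqref{q}, with $r=|z|$,
\[
e_1=\frac{4q'\,(rf_\e)'}r,\qquad e_2=\frac{4R^{-1}\zeta'\chi'+2R^{-2}\zeta''\chi}r .
\]
The function $(rf_\e)'$ is $O(1/\e)$ and vanishes for $r\ge\e$. Also $|e_2|\lesssim\sqrt T/R^3$. This proves \eqref{w2}.

Finally, $w-\zeta w_0$ is supported in $B_\e$ and has squared norm $O(\e T)=O(\theta T^{3/2})$. Parseval's identity on the torus applies to it. One integration by parts shows that the derivative of $x\mapsto\int_0^1\sqrt s\,e^{-2ix(1-s)}ds$ is $O((1+x)^{-3/2})$ for $x\ge0$. Hence $|\nabla\hat w_0(k)|\lesssim T^2(1+T|k|^2)^{-1}$. Multiplication by $\zeta$ convolves $\hat w_0$ with a Schwartz function of integral one and width $1/R\le T^{-1/2}$. Therefore
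\[
|\widehat{\zeta w_0}(k)-\hat w_0(k)|\lesssim R^{-1}T^2(1+T|k|^2)^{-1}.
\]
Squaring, and integrating or summing in $k$ (recall $L\ge\sqrt T$), we get the bound $CT^{5/2}R^{-2}=C\theta^{2/3}T^{3/2}$.
\end{proof}

\section{Estimates for the correlation functions}\label{corr}

The time $t\in[0,T]$ is fixed in this section. Put
\[
g_3(y,z)=\|u_0u_yu_z\Psi\|^2,\qquad P(r)=\rho\int_{B_r}\|v_0v_z\Psi\|^2dz .
\]
Since $d\le4$,
\begin{equation}\label{gP}
\rho\int_{B_r}g_2\lesssim\rho r^3+P(r),\qquad P(r)\lesssim\rho r^3+\rho\int_{B_r}g_2 .
\end{equation}

We need two elementary lemmas. For a finite configuration in $\mathbb T$, let $\nu_i(r)$ be the number of $j\ne i$ with $|x_j-x_i|\le r$. Let $\mu_i$ be the number of ordered pairs $(j,k)$ such that $i,j,k$ are distinct and $\operatorname{diam}\{x_i,x_j,x_k\}\le b$.

\begin{lemma}\label{count}
For $r\le r'\le L$ and $K\ge2$,
\begin{align}
\sum_i\nu_i(r')&\lesssim(r'/r)^3\sum_i\big(1+\nu_i(r)\big),\label{c1}\\
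\sum_i\nu_i(2b)&\lesssim\sum_i\big(K+\mu_i/K\big),\label{c2}\\
\sum_i\nu_i(b)\nu_i(r')&\lesssim(r'/b)^3\sum_i\big(\nu_i(b)+\mu_i\big)\qquad(r'\ge b).\label{c3}
\end{align}
\end{lemma}

\begin{proof}
Divide $\mathbb T$ into equal cubes of diameter between $r/2$ and $r$, and let $p_Q$ be the number of points in the cube $Q$. Each cube is within distance $r'$ of $O((r'/r)^3)$ cubes, so $\sum_i\nu_i(r')\lesssim(r'/r)^3\sum_Qp_Q^2$. This gives \eqref{c1}.

Now take $r=b$ and call $Q$ crowded if $p_Q\ge3$. The sum of $p_Q^3$ over crowded cubes is $O(\sum_i\mu_i)$. Since $p^2\le Kp+\one(p\ge3)p^3/K$, we get \eqref{c2}.

In \eqref{c3}, cubes which are not crowded contribute $O((r'/b)^3)$ to each $\nu_i(r')$. The rest is at most $\sum p_Qp_{Q'}p_{Q''}$, where $Q'$ is within $b$ of $Q$, and $Q''$ is crowded and within $r'$ of $Q$. Bound each product by the cube of its largest factor, which belongs to a crowded cube. Each cube occurs in $O((r'/b)^3)$ terms.
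\end{proof}

Take expectations in $\Psi$ and divide by $N$. Then $\sum1$, $\sum\nu_i(r)$ and $\sum\mu_i$ become $1$, $\rho\int_{B_r}g_2$ and $\rho^2\iint_{D\le b}g_3$. We may also use the Weyl translate of $\Psi$ on which $a_x$ acts as $\sqrt\rho\,v_x$ acts on $\Psi$. Then the same sums become $d$, $P(r)$ and $\rho^2\iint_{D\le b}\|v_0v_yv_z\Psi\|^2$.

\begin{lemma}\label{ball}
Assume $f>0$. Let $s\ge2\e$ and $\Phi\in H^1(B_s)$. Put $G=\Phi/f_\e$ and $Q=\int_{B_s}f_\e^2|\nabla G|^2$, and let $\Xi$ be the mean of $G$ over $B_\e$. Then, for $\e\le r\le s$,
\begin{align}
\int_{B_s}\big(2|\nabla\Phi|^2+V_\e|\Phi|^2\big)&\ge Q-\frac8{s^2}\int_{B_s}|\Phi|^2,\label{b1}\\
\int_{B_r}|\Phi-\Xi f_\e|^2&\lesssim r^2Q,\label{b2}\\
\frac1r\int_{B_r}|\Phi|^2&\lesssim\frac1s\int_{B_s}|\Phi|^2+sQ .\label{b3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{res} and integration by parts, the left side of \eqref{b1} equals $2Q-\frac2s\int_{S^2}|G(s\omega)|^2d\omega$. On each ray,
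\[
|G(s\omega)|^2\le\frac4s\int_{s/2}^s|G|^2dr+\frac s2\int_{s/2}^s|\partial_rG|^2dr .
\]
Since $r^2f_\e^2=1$ on $[s/2,s]$, this gives \eqref{b1}.

The function $f_\e$ is comparable to $(\e+|z|)^{-1}$, so $\int_{B_r}|\nabla G|^2\lesssim r^2Q$. Let $\Xi_r$ be the mean of $G$ over $B_r$. Poincar\'e's inequality gives $r^{-3}\int_{B_r}|G-\Xi_r|^2\lesssim rQ$. Hence $|\Xi_r-\Xi_{r'}|\lesssim\sqrt{rQ}$ for $r/2\le r'\le r$. Summing over dyadic radii, we get $r^{-3}\int_{B_r}|G-\Xi|^2\lesssim rQ$. Multiplying by $f_\e^2$ on dyadic shells and summing again proves \eqref{b2}. Finally, $\int_{B_r}f_\e^2$ is comparable to $r$, so \eqref{b2} at the radii $s$ and $r$ gives \eqref{b3}.
\end{proof}

We apply this lemma to the pair wave function
\[
\Phi(z,Y)=(u_{z/2}u_{-z/2}\Psi)(Y).
\]
Here $Y$ is the configuration of the other particles, and $\int dY$ includes the sum over their number. Thus $\int|\Phi(z,Y)|^2dY=g_2(z)$. Let $\lambda(Y)$ be the distance from the origin to $Y$, and put $s(Y)=\min(\ell,\lambda(Y)/2)$. In case (A), and when $s(Y)\ge2\e$, define $Q(Y)$ and $\Xi(Y)$ by Lemma \ref{ball} with $s=s(Y)$. With $A=u_0u_yu_z-1$ and $B=u_yu_z-1$, put
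\begin{align*}
\cR&=\rho\int_{s(Y)\ge2\e}Q(Y)\,dY,&
\cT&=\rho\iint_{|z|\le\ell,\ \lambda(Y)<2\ell}\frac{|\Phi(z,Y)|^2\,dz\,dY}{\e^2+|z|^2+\lambda(Y)^2},\\
\cW&=\rho^2\iint W\|A\Psi\|^2,&
\cL&=\rho^2\Big|\iint W\la A\ra\Big|+\rho^2\Big|\iint W\la B\ra\Big| .
\end{align*}

\begin{proposition}\label{apriori}
Suppose $d(t)\le4C_1\delta$. In both cases (A) and (B),
\begin{equation}\label{a1}
\rho\kappa^2\lesssim\delta/\ell,\qquad\rho\int_{B_{2R}}g_2\lesssim1+\delta(R/\ell)^3 .
\end{equation}
In case (A) we also have
\begin{align}
&\cR+\cT+\cW\lesssim\delta/\ell^2,\qquad\cL\lesssim\theta^{1/2}\delta/T,\qquad P(b)\lesssim\delta b/\ell,\label{a2}\\
&\rho\int_{B_b}g_2+\rho^2\iint_{D\le b}g_3+b^2\rho^2\iint Wg_3\lesssim m ,\label{a3}
\end{align}
and, for $\e\le r\le s_0\le\ell$,
\begin{equation}\label{a4}
\rho\int_{s(Y)<s_0}\int_{B_r}|\Phi|^2\,dz\,dY\lesssim rs_0\,\delta/\ell^2 .
\end{equation}
\end{proposition}

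\begin{proof}
Let $N\cP$ be the expected number of particles which have a neighbor within distance $\ell$. Then
\begin{equation}\label{cP}
\cP=\|\one(\lambda\le\ell)u_0\Psi\|^2\le2d+2\la\N_\ell\ra\lesssim\delta .
\end{equation}
The pair energy per particle of $\Psi_{coh}$ is $\frac\rho2\int V_\e=O(\rho\e)=O(\delta/\ell^2)$. Also $\iota/b^2\le\delta/\ell^2$. Conservation of energy therefore gives
\begin{equation}\label{energy}
\frac1N\la\H\ra\le\frac{\rho^2}6\iint W+\frac{C\delta}{\ell^2}.
\end{equation}
To prove \eqref{a1} it suffices to show
\begin{equation}\label{a0}
\rho\int_{B_r}g_2\lesssim r\delta/\ell\qquad(\e\le r\le\ell).
\end{equation}
Indeed, $r=\e$ gives the bound for $\kappa$. The case $r=\ell$ and \eqref{gP} give $P(\ell)\lesssim\delta$. Then \eqref{c1} gives $P(2R)\lesssim(R/\ell)^3\delta$, and we use \eqref{gP} again.

In case (B) we have $\ell=2\e$. By periodic repetition of a configuration, the rescaled inequality \eqref{super} also holds on $\mathbb T$. Particles with no neighbor within $\ell$ can be deleted before it is applied. Hence
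\[
\frac{\e^2}N\la\H\ra\ge\frac{c_0}2\rho\int_{B_\ell}g_2-C_0\cP ,
\]
and \eqref{a0} follows from \eqref{cP} and \eqref{energy}. From now on assume (A).

\smallskip
\emph{Step 1: the kinetic and pair energy.} Call a pair $i<j$ isolated if $|x_i-x_j|<s$, where $s$ is the smaller of $\ell$ and half the distance from the midpoint of the pair to the other particles. The two particles of an isolated pair are each other's unique nearest neighbors, so isolated pairs are disjoint. With $z=x_i-x_j$ and the midpoint fixed, we have $|\nabla_i\Psi|^2+|\nabla_j\Psi|^2\ge2|\nabla_z\Psi|^2$. By translation invariance, the kinetic plus pair energy per particle is thus at least
\[
\frac\rho2\int dY\Big(\int_{B_{s(Y)}}2|\nabla_z\Phi|^2dz+\int V_\e|\Phi|^2dz\Big).
\]
If $s(Y)\ge2\e$, apply \eqref{b1}. If in addition $s(Y)<\ell$, then $\e^2+|z|^2+\lambda^2\le6s^2$ on $B_s$, so the negative term is controlled by $\cT$. If $s(Y)=\ell$, it is controlled by $\cP$, because isolated pairs are disjoint. If $s(Y)<2\e$, drop the gradient and use $\e^2+|z|^2+\lambda^2\le18\e^2$ on $B_\e$. We obtain the lower bound
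\[
\tfrac12\cR-4\ell^{-2}\cP-C_V\cT ,
\]
where $C_V$ depends only on $V$.

If $|z|\le\ell$ and $|y|<2\ell$, the triple $\{z/2,-z/2,y\}$ has diameter at most $|z|+|y|\le3\ell\le b$. Bound the term of the nearest point of $Y$ by the sum over all points of $Y$. Then \eqref{W} and $g_3\le2+2\|A\Psi\|^2$ give
\begin{equation}\label{cT}
\cT\le\frac2\gamma\rho^2\iint_{D\le3\ell}Wg_3\le\frac4\gamma\cW+C\rho^2\ell^4\le\frac4\gamma\cW+\frac{C\delta}{\ell^2}.
\end{equation}
We fix $\gamma_0=\max(1,48C_V)$. The three-body energy per particle equals
\[
\frac{\rho^2}6\iint W+\frac{\rho^2}3\Re\iint W\la A\ra+\frac16\cW .
\]
Together with \eqref{cP} and \eqref{energy}, these estimates yield
\begin{equation}\label{RW}
\cR+\cW\lesssim\delta/\ell^2+\cL .
\end{equation}

\emph{Step 2: the linear terms.} By \eqref{W},
\begin{equation}\label{Wn}
\iint W^2\lesssim b^2,\qquad\overline W(z):=\int W(0,y,z)\,dy\lesssim b\,\one_{B_b}(z).
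\end{equation}
Write $A=v_0u_yu_z+B$ and $B=v_yu_z+v_z$. By the symmetry of $W$ and translation invariance, $\cL$ is bounded by a multiple of the sum of the following three quantities:
\begin{align*}
\rho^2\Big|\iint W\la u_yu_zv_0\ra\Big|&\le\rho\|W\|_2\,\|(\N_b+2)\Psi\|\sqrt d,\\
\rho^2\Big|\int\overline W(z)\la u_zv_0\ra\,dz\Big|&\le\rho^{3/2}\|\overline W\|_2\,\|(\N_b+1)^{1/2}\Psi\|\sqrt d,\\
\rho^2|\beta|\iint W&\lesssim\rho^2b^4\sqrt d .
\end{align*}
In the first two we moved the factors $u$ to the left slot of the inner product. Since $\rho b^3\le1$, \eqref{gP} gives $\la\N_b^2\ra\lesssim1+P(2b)$. Also $\rho b\sqrt\delta=(\rho b^2\sqrt T)^{1/2}\delta/T$. Hence
\begin{equation}\label{cL}
\cL\lesssim\theta^{1/2}\frac\delta T\big(1+P(2b)\big)^{1/2}.
\end{equation}
The operator $v_0v_yv_z$ is $A$ minus the three quadratic and the three linear monomials in $v_0,v_y,v_z$. Since $W\ge1/(2b^2)$ on $D\le b$, \eqref{c2} gives
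\[
P(2b)\lesssim Kd+K^{-1}\big(b^2\cW+P(b)+d\big).
\]
Take $K$ to be a large constant times $b/\ell$, and absorb $P(b)$. With $X=\ell^2\cW/\delta$, we get
\[
P(2b)\lesssim\frac{\delta b}\ell(1+X)\lesssim1+X ,
\]
by \eqref{par}. Now \eqref{RW} and \eqref{cL} give $X\lesssim1+(1+X)^{1/2}$, so $X\lesssim1$. With \eqref{cT}, this proves \eqref{a2}. The bound \eqref{a3} follows from \eqref{a2}, \eqref{gP}, \eqref{par} and $\rho^2\iint Wg_3\lesssim\rho^2b^4+\cW$.

\smallskip
\emph{Step 3: small balls.} Let $s(Y)<s_0\le\ell$, so that $\lambda(Y)=2s(Y)$. If $s(Y)\ge2r$, then \eqref{b3} gives
\[
\int_{B_r}|\Phi|^2\lesssim rs_0\Big(Q(Y)+s(Y)^{-2}\int_{B_{s(Y)}}|\Phi|^2\Big).
\]
If $s(Y)<2r$, then $\e^2+|z|^2+\lambda^2\le18rs_0$ on $B_r$. So the left side of \eqref{a4} is $O(rs_0(\cR+\cT))$, which proves \eqref{a4}. By \eqref{b3}, the configurations with $s(Y)=\ell$ contribute $O(r\cP/\ell+r\ell\cR)$ to $\rho\int_{B_r}g_2$. Adding \eqref{a4} with $s_0=\ell$ gives \eqref{a0}.
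\end{proof}

\section{Estimates for the error terms}\label{errors}

\begin{proposition}\label{close}
If $\theta_0$ is small enough, then for $0\le t\le T$
\[
d(t)\le2C_1\delta,\qquad\|Z_0\Psi(t)\|^2\lesssim\theta^{1/2}\delta .
\]
\end{proposition}

\begin{proof}
We have $d(0)\le\theta\delta$. Suppose $d\le4C_1\delta$ on $[0,T']$, where $T'\le T$, so that Proposition \ref{apriori} applies there. We claim that
\begin{equation}\label{claim}
\int_0^{T'}|\Im I_j|\,dt\lesssim\theta^{1/2}\delta\qquad(1\le j\le7).
\end{equation}
Note first that, by Cauchy-Schwarz and \eqref{kappa},
\begin{equation}\label{CS}
\int|V_\e|\,g_2^{1/2}\lesssim\e^{-2}\int_{B_\e}g_2^{1/2}\lesssim\kappa .
\end{equation}

\emph{The terms $I_1$ and $I_2$.} We have $|\alpha|\le g_2^{1/2}+5$ and $\kappa^2\lesssim T^{3/2}/\e$. By \eqref{w1}, \eqref{w2} and \eqref{CS},
\[
\rho|\la e_1,\alpha-w\ra|\lesssim\frac{\rho\e}{\sqrt t}(\kappa+\sqrt T)\lesssim\frac{\rho\,\e^{1/2}T^{3/4}}{\sqrt t}.
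\]
The time integral is $O\big((\e/\sqrt T)^{1/2}\delta\big)$. Next, $\la e_2,\alpha\ra=\la v(e_2)^*\Psi,v_0\Psi\ra$ and $\la\N_R\ra\lesssim1$. So \eqref{create} gives
\[
\rho|\la e_2,\alpha-w\ra|\lesssim\sqrt{\rho\delta}\,\|e_2\|_2\lesssim\theta^{1/2}\delta/T .
\]
Finally $|\beta|\le\sqrt d$ and $\int|V_\e||1+w|\lesssim\sqrt T$, so $T|I_2|\lesssim\delta^{3/2}\le\theta^{1/2}\delta$.

\smallskip
\emph{The terms $I_3$ and $I_4$.} For $|y|\le R$ we have $\|\N_R^{1/2}u_y\Psi\|^2\le\rho\int_{B_{2R}}g_2$. By \eqref{create} and \eqref{a1},
\begin{equation}\label{vu}
\rho^2\|v(w)^*u_y\Psi\|^2\lesssim\delta\big(1+\delta(R/\ell)^3\big).
\end{equation}
With \eqref{CS} this gives $|I_3|+|I_4|\lesssim\rho\kappa\sqrt\delta\,(1+\delta(R/\ell)^3)^{1/2}$. Therefore, by \eqref{a1} and \eqref{par},
\[
\Big(\frac T\delta\big(|I_3|+|I_4|\big)\Big)^2\lesssim\frac{\delta\sqrt T}\ell+\frac1\theta\Big(\frac{\delta T}{\ell^2}\Big)^2\lesssim\theta .
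\]
The remaining terms vanish in case (B), so assume (A).

\smallskip
\emph{The term $I_5$.} Its integrand is $W\la(1+B)\Psi,(1+A)\Psi\ra$. The constant term is real, so
\[
|\Im I_5|\le\cL+\cW^{1/2}\Big(\rho^2\iint W\|B\Psi\|^2\Big)^{1/2}.
\]
By \eqref{Wn} and \eqref{a2}, the expression in parentheses is $O(\rho b(d+P(b)))=O(\rho b^2\delta/\ell)$. Hence
\[
\Big(\frac T\delta\Im I_5\Big)^2\lesssim\theta+\frac{\rho b^2T^2}{\ell^3}\lesssim\theta .
\]

\emph{The terms $I_6$ and $I_7$.} By Cauchy-Schwarz, \eqref{a3} and \eqref{Wn},
\[
|I_7|^2\le\Big(\rho^2\iint Wg_3\Big)\Big(\rho^2\int\overline W|w|^2\Big)\lesssim\frac m{b^2}\,\rho b\delta .
\]
In the same way, using \eqref{create},
\[
|I_6|^2\lesssim\frac m{b^2}\,\delta\,\rho^2\iint W\,\|(\N_R+1)^{1/2}u_yu_z\Psi\|^2dy\,dz .
\]
On the support of $W$, the ball $B_R$ lies in the ball of radius $R+b$ about $y$. Translate $y$ to the origin and use \eqref{Wn}. The factor $\rho^2\iint$ is then at most a constant times
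\begin{align*}
\rho b\cdot\rho\int_{B_b}\|(\N_{R+b}+1)^{1/2}u_0u_z\Psi\|^2dz
&=\frac{\rho b}N\Big\la\sum_i\nu_i(b)\nu_i(R+b)\Big\ra\\
&\lesssim\rho b\,(1+R/b)^3m ,
\end{align*}
by \eqref{c3} and \eqref{a3}. Since $\rho T^2/(b\delta)=\tau$ and $(R/b)^3=\tau^3/\theta$, we conclude from \eqref{par} that
\[
\Big(\frac T\delta\big(|I_6|+|I_7|\big)\Big)^2\lesssim\tau m+\frac{(\tau^2m)^2}\theta\lesssim\theta .
\]
This proves \eqref{claim}.

\smallskip
At $t=0$, \eqref{create} gives $\rho|\la w,\alpha\ra|\lesssim\sqrt{\rho d}\,\|w\|_2$, so $|M(0)|\lesssim d(0)+\rho\e^3\lesssim\theta\delta$. Proposition \ref{ident}, \eqref{claim}, \eqref{ZM} and \eqref{w1} now give $\|Z_0\Psi\|^2\lesssim\theta^{1/2}\delta$ on $[0,T']$. Consequently
\[
\sqrt d\le\|Z_0\Psi\|+\big(\rho\|w\|_2^2+(\rho\|w\|_1)^2d\big)^{1/2}\le\big(\sqrt{C_1}+C\theta^{1/4}\big)\sqrt\delta .
\]
For small $\theta_0$ this implies $d\le2C_1\delta$ on $[0,T']$. Since $d$ is continuous, we can take $T'=T$.
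\end{proof}

\section{The momentum distribution and the contact}

In this section $t=T$. By Proposition \ref{close}, all the bounds of Proposition \ref{apriori} hold.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $c_k=\hat a_k$ for $k\ne0$ and $c_k=\hat a_k-\sqrt N$ for $k=0$. Put $\tilde n_k=\|c_k\Psi\|^2$. By translation invariance and Parseval's identity,
\[
d=\frac1N\sum_k\tilde n_k,\qquad\|Z_0\Psi\|^2=\frac1N\sum_k\|(c_k-\rho\hat w(k)c_{-k}^*)\Psi\|^2 .
\]
Since $\|c_{-k}^*\Psi\|=(1+\tilde n_{-k})^{1/2}$,
\[
\big|\tilde n_k^{1/2}-\rho|\hat w(k)|\big|\le\|(c_k-\rho\hat w(k)c_{-k}^*)\Psi\|+\rho\|w\|_1\,\tilde n_{-k}^{1/2}.
\]
Proposition \ref{close} and \eqref{w1} give $N^{-1}\sum_k(\tilde n_k^{1/2}-\rho|\hat w(k)|)^2\lesssim\theta^{1/2}\delta$. We also have $N^{-1}\sum_k\rho^2|\hat w(k)|^2=\rho\|w\|_2^2\lesssim\delta$. By Cauchy-Schwarz,
\[
\frac1N\sum_k\big|\tilde n_k-\rho^2|\hat w(k)|^2\big|\lesssim\theta^{1/4}\delta .
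\]
By \eqref{w3} and Cauchy-Schwarz we can replace $\hat w$ by $\hat w_0$ here, which proves \eqref{mom}. Since $\rho^2|\hat w(0)|^2\lesssim\theta^{1/2}\delta$, we also get
\[
\frac1N\sum_{k\ne0}n_k=\rho\|w\|_2^2+O(\theta^{1/4}\delta)=\rho\|w_0\|_2^2+O(\theta^{1/4}\delta).
\]
In view of \eqref{w0}, this is \eqref{depl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Now $\ell=\sqrt T/3$. Let $s_0=\theta^{1/4}\sqrt T$, so that $2\e\le s_0\le\ell$ for small $\theta_0$. Let $\Pi$ be multiplication by $\one(s(Y)\ge s_0)$, and regard $\Phi(z)=\Phi(z,\cdot)$ as a Fock vector. We will prove the stronger statement
\begin{equation}\label{strong}
\int_{B_r}\|\Phi(z)-\xi f_\e(z)\Psi\|^2dz\lesssim\theta^{1/4}Tr\qquad(\e\le r\le s_0).
\end{equation}
Since $\|\Phi(z)\|^2=g_2(z)$, $|\xi|^2=8T/\pi$ and $\int_{B_r}f_\e^2\lesssim r$, \eqref{contact} then follows by Cauchy-Schwarz.

We begin at the scale $s_0$. Let $|z|<s_0$, $x=z/2$ and $y=-z/2$. Insert $u_x=1+Z_x+\rho v(w(\cdot-x))^*$ in $\Phi(z)=u_yu_x\Psi$, and commute $u_y$ through the last term. Since $1+w=f_\e q$ on $B_{s_0}$,
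\begin{equation}\label{expand}
\Phi(z)-\xi f_\e\Psi=f_\e(q-\xi)\Psi+v_y\Psi+\rho\,v(w(\cdot-x))^*u_y\Psi+u_yZ_x\Psi .
\end{equation}
The first three terms have norm $O(1)$, by \eqref{q}, by $d\le4$, and by \eqref{vu} together with $\delta(R/\ell)^3\lesssim1$. For the last term, $\Pi$ forces the ball of radius $s_0$ about $x$ to be empty. Translating $x$ to the origin,
\begin{align*}
\int_{B_{s_0}}\|\Pi u_yZ_x\Psi\|^2dz&\le\int_{B_{s_0}}\|\one(\N_{s_0}=0)u_{-z}Z_0\Psi\|^2dz\\
&=\rho^{-1}\|\one(\N_{s_0}=1)Z_0\Psi\|^2\lesssim\theta^{1/2}T^{3/2}.
\end{align*}
As $s_0^3\le\theta^{1/2}T^{3/2}$, \eqref{expand} gives
\begin{equation}\label{top}
\int_{B_{s_0}}\|\Pi(\Phi(z)-\xi f_\e(z)\Psi)\|^2dz\lesssim\theta^{1/4}Ts_0 .
\end{equation}

On the other hand, \eqref{b2} and \eqref{a2} show that for all $\e\le r\le s_0$
\begin{equation}\label{down}
\int_{B_r}\|\Pi(\Phi(z)-f_\e(z)\Xi)\|^2dz\lesssim\frac{r^2\cR}\rho\lesssim r^2\sqrt T\le\theta^{1/4}Tr .
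\end{equation}
Comparing \eqref{top} with \eqref{down} at $r=s_0$, we find $\|\Pi(\Xi-\xi\Psi)\|^2\lesssim\theta^{1/4}T$. Inserting this in \eqref{down} proves \eqref{strong} with $\Pi$ inside the norm.

For the complementary projection, \eqref{a4} gives
\[
\int_{B_r}\|(1-\Pi)\Phi(z)\|^2dz\lesssim rs_0\sqrt T=\theta^{1/4}Tr ,
\]
while $\|(1-\Pi)\Psi\|^2\le\la\N_{2s_0}\ra\lesssim\theta$. This completes the proof of \eqref{strong}.
\end{proof}

\end{document}
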